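\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Injective hulls of chordal and distance-hereditary graphs:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The injective hull $\calH(G)$ of a graph $G$ is the least Helly graph having $G$ as an isometric subgraph. Guarnera, Dragan, and Leitert proved that $\calH(G)$ is chordal, square-chordal, or distance-hereditary whenever $G$ is, and that in the last case it can be built in linear time. We give short proofs of these statements. One clique separator shows, for every $k$ at once, that $\calH(G)^k$ is chordal if $G^k$ is. One lemma converts a pruning sequence of a distance-hereditary graph into a pruning sequence of its hull, using one bit per vertex. As a byproduct, the hull of a cocomparability graph is a cocomparability graph, which answers a question of the same authors.
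\end{abstract}

\section{Introduction}

The \emph{disk} $D(v,r)$ of a graph is the set of vertices within distance $r$ of $v$. In a \emph{Helly} graph, disks that meet pairwise always share a vertex. Among the Helly graphs containing a given graph $G$ isometrically there is a least one, the \emph{injective hull} $\calH(G)$~\cite{Isbell,Dress,JMP,Pesch}. A class that contains the hulls of all its members is \emph{closed under Hellification}. Guarnera, Dragan, and Leitert studied which classes have this property. Their main result, Theorems~3--5 of~\cite{GDL}, is the following.

\begin{main}
Let $G$ be a connected graph with $n$ vertices and $m$ edges.
\begin{enumerate}
\item[(i)] If $G$ is chordal, then so is $\calH(G)$.
\item[(ii)] If $G$ is square-chordal, then so is $\calH(G)$.
\item[(iii)] If $G$ is distance-hereditary, then so is $\calH(G)$, and $\calH(G)$ can be computed in $O(n+m)$ time.
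\end{enumerate}
\end{main}

We reprove this theorem in full. The other results of~\cite{GDL}, among them the examples with exponentially large hulls, are independent of it and are not revisited.

The proofs of (i) and (ii) in~\cite{GDL} first use the theory of bridged and $\alpha_1$-metric graphs to find an induced wheel in a non-chordal Helly graph. They then select one disk of $G$ for each rim vertex, separately for (i) and (ii), and apply theorems of Brandst\"adt et al.~\cite{BDXY} on graphs formed by disks. We keep the idea of passing to disks, but give each vertex of the hull a whole family of them. A clique separator then does the selecting, and no wheel is needed.

The proof of (iii) in~\cite{GDL} grows a Helly graph one vertex at a time. It uses three lemmas to preserve the Helly property, three more for a data structure that records inclusions of neighborhoods, and a final argument for minimality. From that proof we take the use of pruning sequences and the insight that the new vertices arise as true twins. We work in the opposite direction, deleting vertices and solving the equations that define the hull. Neither the Helly property nor minimality has to be checked, and one bit per vertex replaces the data structure.

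Two further papers are close to this one. Cliques that meet every disk of a given family were studied by Dragan and Brandst\"adt~\cite{DB}. Dragan and Guarnera~\cite{DG} showed from the defining equations that attaching a pendant vertex commutes with taking the hull; this is the pendant case of our Lemma~\ref{lem:prune} when nothing is marked. We also recall from~\cite{DG}, without having rechecked it, that $G$ and $\calH(G)$ have equal tree-length. That gives a second route to (i), through tree-decompositions. Our argument builds no decomposition and covers all powers.

Section~\ref{sec:hulls} recalls the description of $\calH(G)$ by equations. We prove (i) and (ii) in Section~\ref{sec:chordal} and (iii) in Section~\ref{sec:dh}. Section~\ref{sec:cocomp} treats cocomparability graphs. The only facts used without proof are that description and Proposition~\ref{prop:pruning}, both of which are also starting points of~\cite{GDL}.

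\section{Preliminaries}

Graphs are finite, simple, and connected. We write $d$ for the distance in $G$, and $d(A,B)$ for the least distance between a vertex of $A$ and a vertex of $B$. In the \emph{power} $G^k$, distinct vertices $x,y$ of $G$ are adjacent when $d(x,y)\le k$. A graph is \emph{chordal} if its only induced cycles are triangles, and $G$ is \emph{square-chordal} if $G^2$ is chordal. We include the usual proof of Dirac's separator property.

\begin{proposition}[\cite{Dirac}]\label{prop:dirac}
Let $A$ and $B$ be disjoint nonempty vertex sets of a chordal graph, each inducing a connected subgraph, with no edge between them. Then some clique $S$, disjoint from $A\cup B$, meets every path from $A$ to $B$.
\end{proposition}

\begin{proof}
Take an inclusion-minimal set $S$ that is disjoint from $A\cup B$ and meets all these paths. After deleting $S$, the sets $A$ and $B$ lie in two different components, and by minimality each vertex of $S$ has a neighbor in both. If $s,t\in S$ were distinct and nonadjacent, shortest $(s,t)$-paths through the two components would form an induced cycle of length at least~4.
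\end{proof}

Distinct vertices $v,w$ are \emph{true twins} if $N[v]=N[w]$ and \emph{false twins} if $N(v)=N(w)$, where $N[\cdot]$ and $N(\cdot)$ denote closed and open neighborhoods. A vertex $w$ is \emph{pendant} to $v$ if $N(w)=\{v\}$. By convention, the two vertices of $K_2$ count as true twins and not as pendant vertices. A \emph{pruning step} $(w,v)$ deletes a vertex $w$ that is pendant to $v$ or a twin of $v$; it does not change the distances between the remaining vertices. A \emph{pruning sequence} is a list of steps, each recorded with its type, that reduces the graph to one vertex. A graph is \emph{distance-hereditary} if all its induced paths are shortest paths.

\begin{proposition}[\cite{BM,DHP}]\label{prop:pruning}
A graph is distance-hereditary if and only if it has a pruning sequence. In that case, one can be found in $O(n+m)$ time.
\end{proposition}

\section{Injective hulls}\label{sec:hulls}

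We use the standard model of the hull~\cite{Dress,JMP,Pesch}; see also~\cite{CCGHO}. The vertices of $\calH(G)$ are the integer-valued functions $f$ on $V(G)$ such that
\begin{equation}\label{eq:hull}
f(x)=\max_{y\in V(G)}\bigl(d(x,y)-f(y)\bigr)\qquad\text{for all }x\in V(G).
\end{equation}
The term $y=x$ shows that $f\ge0$. The distance between $f$ and $g$ in $\calH(G)$ is $\|f-g\|=\max_x|f(x)-g(x)|$. A vertex $z$ of $G$ is identified with $d_z=d(z,\cdot)$. As in~\cite{GDL}, these vertices are called \emph{real} and the others \emph{Helly vertices}.

The next identity is due to Dress~\cite{Dress} for metrics. Its proof uses only symmetry.

\begin{lemma}\label{lem:dress}
Let $\rho$ be a symmetric function on $V(G)\times V(G)$, and let $f$ and $g$ satisfy \eqref{eq:hull} with $\rho$ in place of $d$. Then
\[
\|f-g\|=\max_x\bigl(g(x)-f(x)\bigr)=\max_{x,y}\bigl(\rho(x,y)-f(x)-g(y)\bigr).
\]
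\end{lemma}

\begin{proof}
Substituting the equation for $g(x)$ gives the second equality. The last expression is symmetric in $f$ and $g$, so it also equals $\max_x(f(x)-g(x))$.
\end{proof}

In particular, $\|f-d_z\|=\max_x(d(z,x)-f(x))=f(z)$ for every vertex $f$ of $\calH(G)$. So the Helly vertices are the solutions of \eqref{eq:hull} that are positive everywhere, and $f$ is adjacent to a real vertex $z$ exactly when $f(z)=1$.

Call the disks $D(x,f(x))$ of $G$, for $x\in V(G)$, the \emph{disks of $f$}.

\begin{lemma}\label{lem:disks}
Let $f,g$ be vertices of $\calH(G)$ and let $k\ge0$. Then $\|f-g\|\le k$ if and only if $d(A,B)\le k$ for every disk $A$ of $f$ and every disk $B$ of $g$.
\end{lemma}

\begin{proof}
The distance between $D(x,f(x))$ and $D(y,g(y))$ is $\max\{0,\,d(x,y)-f(x)-g(y)\}$. Apply Lemma~\ref{lem:dress}.
\end{proof}

\section{Chordal graphs and square-chordal graphs}\label{sec:chordal}

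Parts (i) and (ii) of the Main Theorem are the cases $k=1$ and $k=2$ of the following.

\begin{theorem}\label{thm:chordal}
For every $k\ge1$, if $G^k$ is chordal, then $\calH(G)^k$ is chordal.
\end{theorem}

\begin{proof}
Suppose that $\calH(G)^k$ has an induced cycle $C$ of length at least 4, and let $f,g$ be two nonadjacent vertices of $C$. By Lemma~\ref{lem:disks}, there are a disk $A$ of $f$ and a disk $B$ of $g$ with $d(A,B)>k$. Every disk is connected in $G$, hence in $G^k$. By Proposition~\ref{prop:dirac}, some clique $S$ of $G^k$ avoids $A\cup B$ and separates $A$ from $B$ in $G^k$.

Let $f,h_1,\dots,h_t,g$ be either of the two arcs of $C$ from $f$ to $g$. Suppose that every $h_i$ has a disk $A_i$ avoiding $S$. By Lemma~\ref{lem:disks}, consecutive sets in the list $A,A_1,\dots,A_t,B$ are within distance $k$. Their union is then connected in $G^k$ and avoids $S$, which is impossible.

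So each arc has an inner vertex all of whose disks meet $S$. Any two sets that meet $S$ are within distance $k$ in $G$. By Lemma~\ref{lem:disks}, these two inner vertices are adjacent in $\calH(G)^k$. This is a chord of $C$, a contradiction.
\end{proof}

\section{Distance-hereditary graphs}\label{sec:dh}

We follow the solutions of \eqref{eq:hull} along a pruning sequence. When a false twin of $v$ is deleted, $v$ comes to stand for two vertices at distance 2. We record this by declaring that $v$ is at distance 2 from itself.

\subsection{Hulls of marked graphs}

Let $M\subseteq V(G)$ be a set of \emph{marked} vertices. Let $d^M$ agree with $d$, except that $d^M(x,x)=2$ for $x\in M$. A \emph{solution} for $(G,M)$ is a function $f\colon V(G)\to\{1,2,\dots\}$ that satisfies, for every vertex $x$,
\begin{equation}
f(x)=\max_{y\in V(G)}\bigl(d^M(x,y)-f(y)\bigr).\tag{$E_x$}
\end{equation}
Let $\calH(G,M)$ be the graph obtained from $G$ by adding the solutions as new vertices, joining a solution $f$ to $x\in V(G)$ if $f(x)=1$, and to a solution $g$ if $\|f-g\|=1$. By Section~\ref{sec:hulls},
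\[
\calH(G,\emptyset)=\calH(G).
\]
If $G$ has a single vertex $v$, the only equation is $2f(v)=d^M(v,v)$. Then $\calH(G,M)$ is $K_2$ if $v$ is marked and $K_1$ otherwise.

\begin{lemma}\label{lem:prune}
Let $(w,v)$ be a pruning step of $G$ and let $G'=G-w$. Let $M'\subseteq V(G')$ agree with $M$ outside $\{v,w\}$, and let
\[
v\in M'\iff v,w\text{ are false twins, or they are true twins and both lie in }M.
\]
Then $\calH(G,M)$ is obtained from $\calH(G',M')$ as follows. First attach $w$ to $v$ in the role it has in $G$: pendant vertex, true twin, or false twin. Then, if $w$ is pendant and $v\in M$, attach one new true twin to $v$.
\end{lemma}

\begin{proof}
Let $X=V(G)\setminus\{v,w\}$. Put $\eps=1$ if $w$ is pendant and $\eps=0$ otherwise, so that $d(x,w)=d(x,v)+\eps$ for $x\in X$. \emph{Extend} functions from $V(G')$ to $V(G)$ by setting $f(w)=f(v)+\eps$. We claim that the solutions for $(G,M)$ are the extensions of the solutions for $(G',M')$ and, if $w$ is pendant and $v\in M$, the one further function $h=\max\{d_v,1\}$.

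If $f(w)=f(v)+\eps$ and $x\in X$, then the term $y=w$ of $(E_x)$ repeats the term $y=v$. For such $f$, the equations at $X$ are therefore the same in both marked graphs. To compare the equations at $v$ and $w$, let $f$ be a positive integer function on either graph and put
\[
\mu=\max_{x\in X}\bigl(d(v,x)-f(x)\bigr)\qquad(\mu=-\infty\text{ if }X=\emptyset).
\]
The terms with $y\in X$ have maximum $\mu$ in $(E_v)$ and $\mu+\eps$ in $(E_w)$. In both equations, the terms with $y\in\{v,w\}$ are at most $2-1=1$. In particular, if $\mu\le0$, the equations force $f(v)=1$ and, in $G$, also $f(w)=1$. We assume these values in Cases 2 and 3.

\smallskip
\emph{Case 1: $\mu\ge1$.} In $(G',M')$, the equation at $v$ says $f(v)=\mu$. In $(G,M)$, the equations at $v$ and $w$ say $f(v)=\mu$ and $f(w)=\mu+\eps$. So the solutions correspond under extension.

\smallskip
\emph{Case 2: $\mu\le0$ and $w$ is a twin.} In $(G',M')$, the equation at $v$ holds exactly when $v\in M'$. In $(G,M)$, the equations at $v$ and $w$ both hold exactly when $d(v,w)=2$ or $v,w\in M$. These conditions agree, so again the solutions correspond.

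\smallskip
\emph{Case 3: $\mu\le0$ and $w$ is pendant.} In either graph, $(E_v)$ holds exactly when $v$ is marked. So $(G',M')$ has no such solution, and $(G,M)$ has none unless $v\in M$. Let $v\in M$ and $x\in X$. Since $\mu\le0$, we have $f(y)\ge d(v,y)$ for all $y$. Hence every term of $(E_x)$ is at most $d(x,v)$: for $y\ne x$ by the triangle inequality, and for $y=x$ because that term is at most 1. The term $y=w$ equals $d(x,v)$. Thus the equations at $X$ say precisely that $f=h$. As $G\ne K_2$, the set $X$ is nonempty, so $h$ has $\mu=0$ and satisfies $(E_w)$ as well. This proves the claim.

\smallskip
It remains to compare edges. Extension does not change $\|f-g\|$. An extended solution is adjacent to a twin $w$ exactly when it is adjacent to $v$, and it is never adjacent to a pendant $w$. So $w$ is attached as stated. If $h$ is present, its neighbors in $G$ form the set $N_G[v]$. Every other solution $f$ then falls under Case~1, and Lemma~\ref{lem:dress} with $\rho=d^M$ gives
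\[
\|f-h\|=\max_x\bigl(h(x)-f(x)\bigr)=\mu=f(v).
\]
So $f$ is adjacent to $h$ exactly when it is adjacent to $v$, and $h$ is a true twin of $v$.
\end{proof}

\subsection{Computing the injective hull}

We can now prove part (iii) of the Main Theorem, with the same size bounds as in~\cite{GDL}.

\begin{theorem}\label{thm:dh}
The hull of a distance-hereditary graph $G$ is distance-hereditary, has at most $2n$ vertices and $4m$ edges, and can be computed in $O(n+m)$ time.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. Find a pruning sequence of $G$. Starting with no marked vertices, copy its steps $(w,v)$ to a new list in order, applying these rules.
\begin{itemize}
\item \emph{False twin:} mark $v$.
\item \emph{True twin:} if $w$ is unmarked, unmark $v$.
\item \emph{Pendant:} if $v$ is marked, unmark it, and insert just before $(w,v)$ a true-twin step $(h,v)$ with a new vertex $h$.
\end{itemize}
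If the last remaining vertex $v$ is marked, append one more true-twin step $(h,v)$ with a new vertex $h$.

By Lemma~\ref{lem:prune} and the one-vertex case, the new list is a pruning sequence of $\calH(G,\emptyset)=\calH(G)$. Hence $\calH(G)$ is distance-hereditary and has at most $2n$ vertices. Reading the list backwards builds the adjacency lists of $\calH(G)$ in constant time per vertex and edge. It remains only to count the edges.

In any graph with a pruning sequence, give each vertex weight 1, and whenever a twin $w$ of $v$ is deleted, add the weight of $w$ to that of $v$. Consider the sum, over the remaining edges, of the products of the weights of their ends. A false-twin step does not change this sum. Any other step $(w,v)$ lowers it by the product of the current weights of $v$ and $w$, which we call the \emph{cost} of the step. So the number of edges equals the total cost.

Run our two sequences side by side, with weights $a$ in $G$ and $b$ in $\calH(G)$. Helly vertices keep weight 1. Let $c(x)=b(x)+1$ if $x$ is marked, and $c(x)=b(x)$ otherwise. Then every remaining real vertex satisfies
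\[
b(x)\le c(x)\le 2a(x)-1.
\]
Indeed, this holds at the start. After a twin step, the new value of $c(v)$ is at most $b(v)+b(w)+1\le2(a(v)+a(w))-1$. A pendant step, taken together with any step inserted before it, changes neither $a(v)$ nor $c(v)$.

Charge each inserted step to the pendant step after it. Charge the appended step, if any, to the last step of $G$, which deletes a true twin. A step of cost $a(v)a(w)$ in $G$ then accounts in $\calH(G)$ for a cost of $b(v)b(w)$, plus $b(v)+b(w)$ if a step is charged to it. This is less than $(b(v)+1)(b(w)+1)\le4a(v)a(w)$. Summing, $\calH(G)$ has at most $4m$ edges.
\end{proof}

\section{Cocomparability graphs}\label{sec:cocomp}

A graph is a \emph{cocomparability graph} if its vertices have a strict partial order in which two distinct vertices are comparable exactly when they are nonadjacent. Whether this class is closed under Hellification was asked in~\cite{GDL}. Lemma~\ref{lem:disks} settles this too.

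\begin{theorem}
If $G$ is a cocomparability graph, then so is $\calH(G)$.
\end{theorem}

\begin{proof}
Let $<$ be such an order on $V(G)$, and write $A<B$ if $a<b$ for all $a\in A$ and $b\in B$. Clearly $A<B$ implies $d(A,B)\ge2$. Conversely, let $A,B$ be disks with $d(A,B)\ge2$, so that every $a\in A$ is comparable with every $b\in B$. By transitivity, no vertex lies between two adjacent vertices in the order. As $A$ and $B$ are connected, it follows that $A<B$ or $B<A$.

For vertices of $\calH(G)$, put $f\prec g$ if $A<B$ for some disk $A$ of $f$ and some disk $B$ of $g$. By Lemma~\ref{lem:disks}, we have $f\prec g$ or $g\prec f$ exactly when $\|f-g\|\ge2$. In particular, $\prec$ is irreflexive. Suppose that $f\prec g\prec h$, witnessed by $A<B$ and $B'<C$. The disks $B$ and $B'$ of $g$ share a vertex, by Lemma~\ref{lem:disks} with $k=0$. Hence $A<C$ and $f\prec h$. So $\prec$ is an order of the required kind.
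\end{proof}

\section{Conclusion}

The closure of chordal, square-chordal, and distance-hereditary graphs under Hellification can be read from the equations \eqref{eq:hull}, with the help of a clique separator or a pruning sequence. The same approach covers all chordal powers and the cocomparability graphs. Three questions of~\cite{GDL} are not answered here: whether AT-free graphs are closed under Hellification, and whether hulls can be computed efficiently for square-chordal graphs and for permutation graphs.

\begin{thebibliography}{99}

\bibitem{BM} H.-J. Bandelt and H.~M. Mulder. Distance-hereditary graphs. \emph{J. Combin. Theory Ser. B} 41 (1986), 182--208.

\bibitem{BDXY} A.~Brandst\"adt, F.~F. Dragan, Y.~Xiang, and C.~Yan. Generalized powers of graphs and their algorithmic use. In \emph{SWAT 2006}, LNCS 4059, 423--434.

\bibitem{CCGHO} J.~Chalopin, V.~Chepoi, A.~Genevois, H.~Hirai, and D.~Osajda. Helly groups. \emph{Geom. Topol.} 29 (2025), 1--70.

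\bibitem{DHP} G.~Damiand, M.~Habib, and C.~Paul. A simple paradigm for graph recognition: application to cographs and distance hereditary graphs. \emph{Theoret. Comput. Sci.} 263 (2001), 99--111.

\bibitem{Dirac} G.~A. Dirac. On rigid circuit graphs. \emph{Abh. Math. Sem. Univ. Hamburg} 25 (1961), 71--76.

\bibitem{DB} F.~F. Dragan and A.~Brandst\"adt. $r$-Dominating cliques in graphs with hypertree structure. \emph{Discrete Math.} 162 (1996), 93--108.

\bibitem{DG} F.~F. Dragan and H.~M. Guarnera. Helly-gap of a graph and vertex eccentricities. \emph{Theoret. Comput. Sci.} 867 (2021), 68--84. arXiv:2005.01921.

\bibitem{Dress} A.~W.~M. Dress. Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups. \emph{Adv. Math.} 53 (1984), 321--402.

\bibitem{GDL} H.~M. Guarnera, F.~F. Dragan, and A.~Leitert. Injective hulls of various graph classes. \emph{Graphs Combin.} 38 (2022). Theorem numbers refer to arXiv:2007.14377.

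\bibitem{Isbell} J.~R. Isbell. Six theorems about injective metric spaces. \emph{Comment. Math. Helv.} 39 (1964), 65--76.

\bibitem{JMP} E.~M. Jawhari, D.~Misane, and M.~Pouzet. Retracts: graphs and ordered sets from the metric point of view. \emph{Contemp. Math.} 57 (1986), 175--226.

\bibitem{Pesch} E.~Pesch. Minimal extensions of graphs to absolute retracts. \emph{J. Graph Theory} 11 (1987), 585--598.

\end{thebibliography}

\end{document}
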